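\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[thrm]{Assumption}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prm}{\mathrm{P}}
\newcommand{\Phom}{\widetilde{\mathrm{P}}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bx}{\boldsymbol{x}}

\title{Dominance of edge residuals for higher order\\ finite element methods on triangles}
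\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carstensen and Verf\"urth proved that the jumps of the normal derivative control the energy error of linear finite elements, up to a data oscillation of higher order. We determine whether this extends to Lagrange elements of degree $k\geq2$ for the planar Poisson problem. On general shape-regular triangulations it fails for every $k\geq 2$: we construct uniform meshes and a polynomial load for which the Galerkin solution is continuously differentiable, while its error is exactly of order $h^k$. On generic triangulations it holds for every $k\geq2$. We prove an upper bound whose constant is governed by two explicit local mesh quantities. We then show that a displacement of the vertices by an arbitrarily small fixed fraction of the local mesh size makes this constant independent of the mesh. On the displaced meshes the Kelly estimator is reliable and efficient, and every continuous gradient recovery gives a reliable estimator. In contrast with the odd--even principle for rectangles, neither conclusion depends on the parity of $k$.
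\end{abstract}

\section{Introduction}

Residual a posteriori error estimators go back to \cite{BR78} and are treated in the monographs \cite{AO00,BS01,V13}. For the Poisson problem they consist of an element residual and an edge residual, the latter being the jump of the normal derivative of the discrete solution.

In practice the element residual is often dropped. What remains is the indicator of Kelly et al.\ \cite{KGZB83}, which requires only the discrete solution and is still in common use; see, e.g., \cite{WABH26}. Gradient recovery estimators \cite{ZZ92,ZN05} also dispense with the element residual. One is thus led to ask whether \emph{edge residuals dominate}, that is, whether
\begin{equation}\label{eq:question}
|u-u_h|_{1,\Om}\leq C\,(\eta+\osc),
\end{equation}
where $\eta$ collects the jumps, and $\osc$ depends only on the load and the mesh and is of higher order than the error.

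For lowest order elements the answer is well understood. After earlier work in \cite{BM87,R94}, Carstensen and Verf\"urth \cite{CV99} established \eqref{eq:question} for linear elements on unstructured meshes; see also \cite{C99}. Their result was extended to anisotropic meshes in \cite{KV00}, and the reliability of all averaging techniques of lowest order was shown in \cite{CB02}. For higher degrees, the asymptotic analysis of Babu\v{s}ka and Yu \cite{BY87,Y91} for smooth solutions on rectangular meshes led to the odd--even principle: edge residuals dominate for odd degrees, and element residuals for even degrees. On unstructured meshes, reliability for a class of local averaging techniques of higher order was proved in \cite{BC02}, and recovery-based estimators of any order are studied in \cite[Section 9]{CFPP14}. We know of no result which decides \eqref{eq:question} for general $k\geq2$ on triangles, or which gives a geometric condition on an unstructured mesh that ensures it.

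In this paper we answer the question in the plane for all degrees. First, shape regularity does not imply \eqref{eq:question} for any $k\geq2$, odd or even: there are uniform meshes on which $\eta=\osc=0$ and $u_h\neq u$ (Theorem~\ref{thm:counter}). Secondly, this failure is a geometric degeneracy. We prove \eqref{eq:question} with $C$ proportional to $1/\theta$, where $\theta$ is computed locally from the vertex coordinates (Theorem~\ref{thm:upper}). Under a mild assumption on the presence of interior vertices, $\theta$ is positive for almost all small displacements of the vertices, and it is bounded below independently of the mesh size and grading for suitable ones (Theorem~\ref{thm:perturb}). No smoothness of the solution and no saturation assumption are needed.

The upper bound rests on Galerkin orthogonality and on three kinds of local test functions. Vertex functions built from Jacobi polynomials detect the leading part of the load. Radial test functions then separate the homogeneous components of the element residual around a single vertex. In each component at most one mode escapes detection, and an angular moment identity ties this mode to the jumps. Finally, edge bubbles carry the bound to nearby triangles. The counterexample combines polynomial solutions on periodic meshes, in the spirit of \cite{BS01}, with the classical device of antisymmetrization over a reflection group (cf.\ \cite{B80}). The displacements are selected by the Lov\'asz local lemma, which was used in a similar way in \cite{BDG15} to avoid degenerate Delaunay configurations.

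\subsection{Outline}

Sections~\ref{sec:model} and~\ref{sec:fem} describe the model problem and its discretization. Section~\ref{sec:apost} defines the estimator and the quantity $\theta$, and contains the upper and lower bounds. Perturbed meshes are treated in Section~\ref{sec:perturb} and the counterexample in Section~\ref{sec:counter}. Section~\ref{sec:concl} summarizes the results and their limitations.

\subsection{Preliminaries}

Let $\Om\subset\R^2$ be a bounded connected Lipschitz polygon. We write $\|\cdot\|_{0,O}$ for the norm of $L^2(O)$ and $|\cdot|_{1,O}$ for the seminorm of $H^1(O)$. We identify $\R^2$ with $\C$, so that points may be multiplied and inverted.

By $\Prm_j$ we denote the real polynomials on $\R^2$ of degree at most $j$, with $\Prm_{-1}:=\{0\}$. The subspace $\Phom_j$ of homogeneous polynomials of degree $j$ has dimension $j+1$, and we equip it with the $L^2$ norm $|\cdot|$ on the unit circle. The \emph{leading part} of an element of $\Prm_j$ is its component in $\Phom_j$. It does not depend on the choice of origin.

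The degree $k\geq2$ is fixed throughout. We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on $k$ and on the parameters $\alpha$ and $L$ of Section~\ref{sec:fem}. We write $A\simeq B$ if $A\lesssim B\lesssim A$.

\section{The model problem}\label{sec:model}

Given $f\in L^2(\Om)$, we consider $-\Delta u=f$ in $\Om$ with $u=0$ on $\partial\Om$. In weak form, $u\in H^1_0(\Om)$ satisfies
\begin{equation}\label{eq:cont}
\int_\Om\nabla u\cdot\nabla v=\int_\Om fv\qquad\forall\,v\in H_0^1(\Om).
\end{equation}

\section{The finite element method}\label{sec:fem}

Let $\Tcal$ be a conforming triangulation of $\Om$, with interior edges $\Ecal$ and interior vertices $\Ncal$. The diameters of a triangle $K$ and of an edge $E$ are $h_K$ and $h_E$, and $h:=\max_Kh_K$.

\begin{assump}\label{ass:angle}
All angles of the triangles of $\Tcal$ are at least $\alpha>0$.
\end{assump}

The piecewise linear hat function of a vertex $a$ is denoted by $\lambda_a$. For $a\in\Ncal$, the \emph{star} $\omega_a$ is the union of the $n_a$ triangles containing $a$, where $3\leq n_a\leq D:=\lfloor2\pi/\alpha\rfloor$. We let $d_a$ be the smallest of the heights of these triangles from $a$.

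Let $\dist(K,K')$ be the least number of edges that must be crossed to pass from $K$ to $K'$. At most $3^{s+1}$ triangles lie within distance $s$ of a given one. We fix an integer $L\geq1$ and define the \emph{patch}
\[
\omega_K:=\bigcup\big\{K'\in\Tcal:\ \dist(K,K')\leq L\big\}.
\]
All its triangles have diameter $\simeq h_K$, and each triangle belongs to at most $3^{L+1}$ patches. We denote by $\Ecal_K$ the set of edges shared by two triangles of $\omega_K$, and set $\Ncal_K:=\{a\in\Ncal:\omega_a\subset\omega_K\}$.

With $V_h:=\{v\in H_0^1(\Om):v|_K\in\Prm_k\ \ \forall\,K\in\Tcal\}$, the Galerkin solution $u_h\in V_h$ is given by
\begin{equation}\label{eq:disc}
\int_\Om\nabla u_h\cdot\nabla v=\int_\Om fv\qquad\forall\,v\in V_h.
\end{equation}
The Laplacian of a piecewise polynomial is always taken triangle by triangle. For $E=K\cap K'\in\Ecal$ we put $J_E:=\nabla u_h|_K\cdot\nu_K+\nabla u_h|_{K'}\cdot\nu_{K'}$, with outward unit normals $\nu_K,\nu_{K'}$. Integration by parts gives
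\begin{equation}\label{eq:residual}
\int_\Om\nabla(u-u_h)\cdot\nabla v=\int_\Om(f+\Delta u_h)\,v-\sum_{E\in\Ecal}\int_EJ_E\,v\qquad\forall\,v\in H^1_0(\Om),
\end{equation}
and both sides vanish if $v\in V_h$.

\section{A posteriori error analysis}\label{sec:apost}

\subsection{A posteriori error estimator}

Let $f_K\in\Prm_{k-1}$ be the best approximation of $f$ in $L^2(\omega_K)$ by a single polynomial. We define
\begin{align*}
\eta^2&:=\sum_{E\in\Ecal}h_E\|J_E\|_{0,E}^2, &\eta_K^2&:=\sum_{E\in\Ecal_K}h_E\|J_E\|_{0,E}^2,\\
\osc^2&:=\sum_{K\in\Tcal}\osc_K^2, &\osc_K&:=h_K\|f-f_K\|_{0,\omega_K}.
\end{align*}
If $f\in H^k(\Om)$, the Bramble--Hilbert lemma gives $\osc=O(h^{k+1})$, one order more than the optimal order of the energy error. Our starting point is the classical bound
\begin{equation}\label{eq:classical}
|u-u_h|_{1,\Om}^2\lesssim\eta^2+\sum_{K\in\Tcal}h_K^2\|f+\Delta u_h\|_{0,K}^2,
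\end{equation}
which follows from \eqref{eq:residual} by means of a Cl\'ement-type interpolant \cite{AO00,V13}. The task is to remove the last sum.

\subsection{Two mesh quantities}

For $a\in\Ncal$ and $r\in\Phom_{k-1}$, consider the moment
\[
M_a(r):=\int_{\omega_a}r(y-a)\,dy,
\]
and set
\begin{equation}\label{eq:mu}
\mu_K:=\min\Big\{1,\ h_K^{-k-1}\min_{|r|=1}\Big(\sum_{a\in\Ncal_K}M_a(r)^2\Big)^{1/2}\Big\}.
\end{equation}
The inner minimum is the least singular value of a small matrix with $k$ columns.

Next, let $z_0,\dots,z_{n-1}$, with $n=n_a$, be the neighbours of $a$ in counterclockwise order. Indices are taken modulo $n$, and $\zeta_l:=1/(z_l-a)\in\C$. Let $2\leq j\leq k$. If $(j-1)n$ is even, we define
\begin{equation}\label{eq:S}
S_j(a):=\sum_{l=0}^{n-1}(-1)^{(j-1)l}\,(\zeta_{l+1}-\zeta_l)^j,\qquad
\kappa_j(a):=\min\big\{1,\,d_a^j\,|S_j(a)|\big\}.
\end{equation}
If $(j-1)n$ is odd, we put $\kappa_j(a):=1$. Finally,
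\[
\kappa(a):=\prod_{j=2}^k\kappa_j(a),\qquad
\theta_K:=\mu_K\max_{a\in\Ncal_K}\kappa(a),\qquad
\theta=\theta(\Tcal):=\min_{K\in\Tcal}\theta_K,
\]
with $\theta_K:=0$ if $\Ncal_K$ is empty. The numbers $\mu_K$, $\kappa(a)$ and $\theta_K$ lie in $[0,1]$ and are invariant under translations, rotations and dilations.

\begin{rmrk}\label{rem:quadratic}
For $k=2$ one has $M_a(r)=|\omega_a|\,r(c_a-a)$, where $c_a$ is the centroid of $\omega_a$. Moreover, $\kappa(a)=1$ if $n_a$ is odd, and $S_2(a)=-2(\zeta_0-\zeta_2)(\zeta_1-\zeta_3)\neq0$ if $n_a=4$. Hence $\theta_K>0$ whenever the vectors $c_a-a$, $a\in\Ncal_K$, span $\R^2$ and some $a\in\Ncal_K$ has valence $4$ or odd valence.
\end{rmrk}

\subsection{Upper bound}

We use the following coordinates on the star of $a\in\Ncal$. Let $K_l$ be the triangle with vertices $a,z_l,z_{l+1}$, and let $y_l(s):=(1-s)z_l+sz_{l+1}-a$. Then $K_l$ is parametrized by
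\begin{equation}\label{eq:coords}
x=a+t\,y_l(s),\qquad s,t\in[0,1],\qquad dx=2|K_l|\,t\,dt\,ds,
\end{equation}
and the barycentric coordinates of $x$ are $1-t$, $t(1-s)$ and $ts$.

The first lemma provides a test function which does not see $\Delta u_h$.

\begin{lmm}\label{lem:vertex}
For each $a\in\Ncal$ there is $v_a\in V_h$, supported in $\omega_a$ and with $|v_a|\lesssim1$, with the following property. If $R$ belongs to $\Prm_{k-1}$ on each $K_l$ and has the same leading part $r$ on all of them, then
\[
\int_{\omega_a}R\,v_a=M_a(r).
\]
\end{lmm}

\begin{proof}
Let $p$ be the orthogonal polynomial of degree $k-1$ for the weight $t(1-t)$ on $[0,1]$. It is not orthogonal to $t^{k-1}$, so we may normalize it by
\[
\int_0^1t^k(1-t)p(t)\,dt=\int_0^1t^k\,dt .
\]
Put $v_a:=\lambda_a\,p(1-\lambda_a)\in V_h$. For $q\in\Phom_j$, \eqref{eq:coords} gives
\[
\int_{K_l}q(x-a)\,v_a\,dx=2|K_l|\int_0^1t^{j+1}(1-t)p(t)\,dt\int_0^1q(y_l(s))\,ds .
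\]
This is zero if $j\leq k-2$, and equals $\int_{K_l}q(x-a)\,dx$ if $j=k-1$. It remains to expand $R|_{K_l}$ about $a$ and to sum over $l$.
\end{proof}

We next solve a one-dimensional problem on $\partial\omega_a$. For $n$-tuples of real polynomials on $[0,1]$ we use the inner product $\langle\sigma,\varphi\rangle:=\sum_{l=0}^{n-1}\int_0^1\sigma_l\varphi_l\,ds$ and its norm $\|\cdot\|$. For $2\leq j\leq k$, let
\begin{align*}
X_j&:=\{\varphi:\ \deg\varphi_l\leq j-1\ \text{ and }\ \varphi_l(1)=\varphi_{l+1}(0)\ \text{ for all }l\},\\
Y_j&:=\{\sigma:\ \deg\sigma_l\leq j-2\ \text{ for all }l\},\\
Z_j&:=\{\sigma\in Y_j:\ \langle\sigma,\varphi\rangle=0\ \text{ for all }\varphi\in X_j\}.
\end{align*}
These spaces depend only on $j$ and $n$. The shape of the star enters through the functional
\[
\Lambda_j(\sigma):=\sum_{l=0}^{n-1}\int_0^1\sigma_l(s)\,y_l(s)^{-j}\,ds\in\C .
\]
Let
\[
Q(s):=\frac1{(j-1)!}\frac{d^{j-1}}{ds^{j-1}}(s^2-s)^{j-1}
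\]
be the Legendre polynomial of degree $j-1$ on $[0,1]$, so that $Q(1)=1$ and $Q(0)=(-1)^{j-1}$.

\begin{lmm}\label{lem:link}
If $(j-1)n$ is odd, then $Z_j=\{0\}$. Otherwise $Z_j$ is spanned by the tuple $\sigma^*$ with $\sigma_l^*:=(-1)^{(j-1)l}Q'$, and
\[
\Lambda_j(\sigma^*)=-S_j(a).
\]
\end{lmm}

\begin{proof}
Since $Q$ is orthogonal to all polynomials of lower degree, integration by parts gives
\begin{equation}\label{eq:legendre}
\int_0^1Q'\psi\,ds=\psi(1)-(-1)^{j-1}\psi(0)\qquad\text{if }\deg\psi\leq j-1 .
\end{equation}
Let $\sigma\in Z_j$. Each $\sigma_l$ is orthogonal to $s(1-s)q(s)$ whenever $\deg q\leq j-3$. Among polynomials of degree at most $j-2$, these conditions define a one-dimensional space, which contains $Q'$ by \eqref{eq:legendre}. Hence $\sigma_l=c_lQ'$. For a tuple of this form and $\varphi\in X_j$, we have
\[
\langle\sigma,\varphi\rangle=\sum_l\big(c_{l-1}-(-1)^{j-1}c_l\big)\varphi_l(0).
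\]
The values $\varphi_l(0)$ are arbitrary. Thus the tuple lies in $Z_j$ exactly when $c_l=(-1)^{j-1}c_{l-1}$ for all $l$ modulo $n$. This proves the description of $Z_j$.

To compute $\Lambda_j(\sigma^*)$, fix $l$ and write $A:=z_l-a$, $B:=z_{l+1}-a$ and $y:=(1-s)A+sB$. We have
\[
\int_0^1s^{j-1}(1-s)^{j-1}y^{-2j}\,ds=\frac{((j-1)!)^2}{(2j-1)!}\,(AB)^{-j}.
\]
Indeed, for $A,B>0$ the substitution $s\mapsto sB/y$ reduces this to the beta integral. By homogeneity and analytic continuation, it holds whenever $B/A\notin(-\infty,0]$. Integrating by parts $j-1$ times in the definition of $Q$, we obtain
\[
\int_0^1Q\,y^{-j-1}\,ds=\frac{(2j-1)!}{(j-1)!\,j!}\,(A-B)^{j-1}\int_0^1s^{j-1}(1-s)^{j-1}y^{-2j}\,ds
=\frac{(A-B)^{j-1}}{j\,(AB)^j}.
\]
Therefore
\[
\int_0^1Q'\,y^{-j}\,ds=\big[Q\,y^{-j}\big]_0^1+j(B-A)\int_0^1Q\,y^{-j-1}\,ds
=\zeta_{l+1}^j+(-\zeta_l)^j-(\zeta_{l+1}-\zeta_l)^j .
\]
Multiply by $(-1)^{(j-1)l}$ and sum over $l$. In the sum of the first two terms, $\zeta_l^j$ has the coefficient $(-1)^{(j-1)l}\big((-1)^{j-1}+(-1)^j\big)=0$. The third term gives $-S_j(a)$.
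\end{proof}

We can now bound the part of degree $k-2$ of the element residual on a single star.

\begin{lmm}\label{lem:star}
Let $a\in\Ncal$ satisfy $d_a\simeq1$ and $\kappa(a)>0$. Let $g\in\Prm_{k-2}$ and $\rho:=g+\Delta u_h$. Suppose that $\gamma\geq0$ is such that $\|J_E\|_{0,E}\leq\gamma$ for all edges $E$ containing $a$, and
\[
\Big|\int_{\omega_a}\rho\,v\Big|\leq\gamma\,\|v\|_{0,\omega_a}\qquad\text{for all }v\in V_h\text{ supported in }\omega_a .
\]
Then $\|\rho\|_{0,\omega_a}\lesssim\gamma/\kappa(a)$.
\end{lmm}

\begin{proof}
We take $a$ as the origin. On each $K_l$ we split $u_h=\sum_{j=0}^kw_j$ into homogeneous polynomials, $w_j$ being of degree $j$, and we extend these to the sector spanned by $K_l$. Comparing powers of $|x|$ along the edges shows that each $w_j$ is continuous. Likewise we split $g=\sum_jg_j$. Then $\rho=\sum_{j=2}^k\rho_j$, where $\rho_j:=g_{j-2}+\Delta w_j$ is homogeneous of degree $j-2$. Define $\sigma^j\in Y_j$ and $\gamma_j\geq0$ by
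\[
\sigma^j_l(s):=2|K_l|\,\rho_j(y_l(s)),\qquad \gamma_2:=\gamma,\qquad\gamma_{j+1}:=\gamma_j+\|\sigma^j\|.
\]
Since $\|\rho\|_{0,\omega_a}\lesssim\gamma_{k+1}$ and $\kappa_j(a)\leq1$, it suffices to prove that
\begin{equation}\label{eq:induction}
\|\sigma^j\|\lesssim\gamma_j/\kappa_j(a),\qquad2\leq j\leq k .
\end{equation}

\emph{Step 1: the jumps control $\Lambda_j(\sigma^j)$.} Write $y_l(s)=|y_l(s)|\ee^{\ii\vartheta}$. Then $d\vartheta=2|K_l|\,|y_l(s)|^{-2}ds$, and homogeneity gives
\[
\Lambda_j(\sigma^j)=\int_0^{2\pi}\rho_j(\ee^{\ii\vartheta})\,\ee^{-\ii j\vartheta}\,d\vartheta .
\]
The function $g_{j-2}(\ee^{\ii\vartheta})$ is a trigonometric polynomial of degree at most $j-2$, so it does not contribute. Writing $w_j=|x|^j\Psi(\vartheta)$, we have in each sector
\[
\Delta w_j(\ee^{\ii\vartheta})\,\ee^{-\ii j\vartheta}=(\Psi''+j^2\Psi)\,\ee^{-\ii j\vartheta}
=\frac{d}{d\vartheta}\Big((\Psi'+\ii j\Psi)\,\ee^{-\ii j\vartheta}\Big).
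\]
As $\Psi$ is continuous, $|\Lambda_j(\sigma^j)|$ is at most the sum of the absolute values of the jumps of $\Psi'$. Up to sign, the jump at an edge $E$ is the coefficient of $|x|^{j-1}$ in the polynomial $J_E$. Hence
\begin{equation}\label{eq:step1}
|\Lambda_j(\sigma^j)|\lesssim\gamma .
\end{equation}

\emph{Step 2: radial test functions.} The Gram matrix of $1,t,\dots,t^{k-j}$ for the weight $t^{2j-2}(1-t)$ is invertible. Thus there is a polynomial $p_j$ of degree at most $k-j$ such that the numbers
\[
c_{j'}:=\int_0^1t^{j'+j-2}(1-t)\,p_j(t)\,dt
\]
satisfy $c_j=1$ and $c_{j'}=0$ for $j<j'\leq k$. Given $\varphi\in X_j$, let
\[
v(t\,y_l(s)):=(1-t)\,p_j(t)\,t^{j-1}\varphi_l(s),
\]
and let $v=0$ outside $\omega_a$. The factor $t^{j-1}\varphi_l(s)$ is a homogeneous polynomial of degree $j-1$ in $t(1-s)$ and $ts$. Hence $v$ has degree at most $k$ on each $K_l$. It is continuous and vanishes on $\partial\omega_a$, so $v\in V_h$. Moreover, $\|v\|_{0,\omega_a}\lesssim\|\varphi\|$. By \eqref{eq:coords},
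\[
\int_{\omega_a}\rho\,v=\sum_{j'=2}^kc_{j'}\langle\sigma^{j'},\varphi\rangle
=\langle\sigma^j,\varphi\rangle+\sum_{j'=2}^{j-1}c_{j'}\langle\sigma^{j'},\varphi\rangle,
\]
and consequently
\begin{equation}\label{eq:step2}
|\langle\sigma^j,\varphi\rangle|\lesssim\gamma_j\|\varphi\|\qquad\forall\,\varphi\in X_j .
\end{equation}

\emph{Step 3: conclusion.} Split $\sigma^j=\sigma'+\sigma''$ with $\sigma'\in Z_j$ and $\sigma''\perp Z_j$. The map $\sigma\mapsto\langle\sigma,\cdot\rangle|_{X_j}$ is injective on the orthogonal complement of $Z_j$ in $Y_j$, and only finitely many pairs $(j,n)$ occur. Thus \eqref{eq:step2} yields $\|\sigma''\|\lesssim\gamma_j$. If $(j-1)n$ is odd, then $\sigma'=0$ by Lemma~\ref{lem:link}, and \eqref{eq:induction} follows. Otherwise $\sigma'=c\,\sigma^*$. Using that lemma, \eqref{eq:step1}, and $|y_l(s)|\geq d_a$, we find
\[
|c|\,|S_j(a)|=|\Lambda_j(\sigma^j)-\Lambda_j(\sigma'')|\lesssim\gamma_j .
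\]
Since $\kappa_j(a)\lesssim|S_j(a)|$, this again gives \eqref{eq:induction}.
\end{proof}

Combining Lemmas~\ref{lem:vertex} and~\ref{lem:star}, we arrive at the upper bound.

\begin{thrm}\label{thm:upper}
Let $u$ and $u_h$ solve \eqref{eq:cont} and \eqref{eq:disc}, and let Assumption~\ref{ass:angle} hold. If $\theta_K>0$, then
\begin{equation}\label{eq:local}
h_K\|f+\Delta u_h\|_{0,K}\lesssim\theta_K^{-1}\,(\eta_K+\osc_K).
\end{equation}
In particular, if $\theta>0$, then
\begin{equation}\label{eq:global}
|u-u_h|_{1,\Om}\lesssim\theta^{-1}\,(\eta+\osc).
\end{equation}
\end{thrm}

\begin{proof}
Both sides of \eqref{eq:local} are unchanged when the problem is translated and dilated. We may therefore assume that $0\in K$ and $h_K=1$. Put $\delta:=\eta_K+\osc_K$ and $R:=f_K+\Delta u_h$. Let $V_K$ consist of the functions of $V_h$ supported in $\omega_K$. These vanish on all edges outside $\Ecal_K$. Hence \eqref{eq:residual} and an inverse trace inequality give
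\begin{equation}\label{eq:Rv}
\Big|\int_{\omega_K}R\,v\Big|\lesssim\delta\,\|v\|_{0,\omega_K}\qquad\forall\,v\in V_K .
\end{equation}

Let $r\in\Phom_{k-1}$ be the leading part of $f_K$. As $\Delta u_h$ has degree at most $k-2$, $r$ is also the leading part of $R$ on each triangle. By Lemma~\ref{lem:vertex} and \eqref{eq:Rv}, $|M_a(r)|\lesssim\delta$ for all $a\in\Ncal_K$. From \eqref{eq:mu} we deduce
\begin{equation}\label{eq:r}
\|r\|_{0,\omega_K}\lesssim|r|\lesssim\delta':=\delta/\mu_K .
\end{equation}
The function $\rho:=R-r$ has the form $g+\Delta u_h$ with $g\in\Prm_{k-2}$. Since $\delta\leq\delta'$, it satisfies
\begin{equation}\label{eq:rhov}
\Big|\int_{\omega_K}\rho\,v\Big|\lesssim\delta'\,\|v\|_{0,\omega_K}\qquad\forall\,v\in V_K .
\end{equation}
Choose $a\in\Ncal_K$ with maximal $\kappa(a)$. Lemma~\ref{lem:star} yields
\begin{equation}\label{eq:rhostar}
\|\rho\|_{0,\omega_a}\lesssim\delta'/\kappa(a)=\delta/\theta_K .
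\end{equation}

It remains to pass from $\omega_a$ to $K$. Let $K',K''\subset\omega_K$ be triangles sharing an edge with endpoints $b,c$. Let $q\in\Prm_{k-2}$ coincide with $\rho$ on $K''$. Then $v:=\lambda_b\lambda_c\,q$ belongs to $V_K$, is supported in $K'\cup K''$, and satisfies $\|v\|_{0,\omega_K}\lesssim\|\rho\|_{0,K''}$. By equivalence of norms and \eqref{eq:rhov},
\[
\|\rho\|_{0,K''}^2\lesssim\int_{K''}\rho\,v=\int_{\omega_K}\rho\,v-\int_{K'}\rho\,v
\lesssim\big(\delta'+\|\rho\|_{0,K'}\big)\,\|\rho\|_{0,K''}.
\]
Thus $\|\rho\|_{0,K''}\lesssim\delta'+\|\rho\|_{0,K'}$. At most $L$ such steps lead from a triangle of $\omega_a$ to $K$, so \eqref{eq:rhostar} implies $\|\rho\|_{0,K}\lesssim\delta/\theta_K$. Now \eqref{eq:local} follows from \eqref{eq:r} and the identity $f+\Delta u_h=(f-f_K)+r+\rho$.

Finally, \eqref{eq:global} follows from \eqref{eq:classical}, \eqref{eq:local} and $\sum_K\eta_K^2\lesssim\eta^2$.
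\end{proof}

The next result applies to any rule for recovering a continuous gradient, including those of \cite{ZZ92,ZN05}.

\begin{crllr}\label{cor:recovery}
Let Assumption~\ref{ass:angle} hold and let $\theta>0$. Every continuous vector field $G$ which is a polynomial of degree at most $k+1$ on each triangle satisfies
\[
|u-u_h|_{1,\Om}\lesssim\theta^{-1}\big(\|G-\nabla u_h\|_{0,\Om}+\osc\big).
\]
\end{crllr}

\begin{proof}
The function $J_E$ is also the normal jump of $\nabla u_h-G$. An inverse trace inequality gives $\eta\lesssim\|G-\nabla u_h\|_{0,\Om}$, and \eqref{eq:global} applies.
\end{proof}

\subsection{Lower bound}

The converse estimate is the usual one \cite{V13} and needs no condition on $\theta$. We recall its short proof.

\begin{lmm}\label{lem:lower}
Under Assumption~\ref{ass:angle}, we have $\eta\lesssim|u-u_h|_{1,\Om}+\osc$.
\end{lmm}

\begin{proof}
Test \eqref{eq:residual} with $f_K+\Delta u_h$ multiplied by the cubic bubble of $K$. Equivalence of norms and an inverse inequality give
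\[
h_K\|f+\Delta u_h\|_{0,K}\lesssim|u-u_h|_{1,K}+\osc_K .
\]
Next, let $E=K\cap K'$ have endpoints $b,c$, extend $J_E$ as a constant in the normal direction, and test \eqref{eq:residual} with $\lambda_b\lambda_cJ_E$. In the same way,
\[
h_E^{1/2}\|J_E\|_{0,E}\lesssim|u-u_h|_{1,K\cup K'}+h_E\|f+\Delta u_h\|_{0,K\cup K'} .
\]
We combine the two bounds, square, and sum over $E$.
\end{proof}

\section{Perturbed meshes}\label{sec:perturb}

We now show that the condition $\theta>0$ is generic and can be achieved uniformly. For this we exclude large regions without interior vertices.

\begin{assump}\label{ass:interior}
There is an integer $m\geq0$ such that each $K\in\Tcal$ satisfies $\dist(K,K')\leq m$ for some $K'\in\Tcal$ having an interior vertex.
\end{assump}

Let $\Acal\subset\Ncal$ be a set of pairwise non-adjacent vertices which is maximal under inclusion. Fix $\varepsilon\in(0,1/2]$, and let $B_a$ be the closed disc with centre $a$ and radius $\varepsilon d_a$. For $\bx=(x_a)\in\prod_{a\in\Acal}B_a$, we obtain $\Tcal(\bx)$ by moving each $a\in\Acal$ to $x_a$. In this section $d_a$ always refers to the original mesh.

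The neighbours of $a\in\Acal$ do not move. The point $x_a$ stays on the same side of each line through an edge of $\partial\omega_a$, at distance at least $d_a/2$. Thus the polygon $\omega_a$ is unchanged, and $\Tcal(\bx)$ is a triangulation of $\Om$ with the same connectivity as $\Tcal$. Areas shrink by a factor of at most $2$, and diameters grow by a factor of at most $3/2$. Hence the angles of $\Tcal(\bx)$ are bounded below in terms of $\alpha$ alone.

We first fix the size of the patches. Put
\begin{equation}\label{eq:L}
s_0:=m+2D,\qquad N_0:=k\,3^{s_0+1},\qquad L:=N_0+s_0 .
\end{equation}
These values are not optimized; only the following consequence is used.

\begin{lmm}\label{lem:count}
If $\Tcal$ satisfies Assumptions~\ref{ass:angle} and~\ref{ass:interior} and has at least $N_0$ triangles, then each $\Ncal_K$ contains at least $k$ vertices of $\Acal$.
\end{lmm}

\begin{proof}
Any triangle $K'$ is within distance $m$ of a triangle with an interior vertex $b$. By maximality, $b$ is equal or adjacent to some $a(K')\in\Acal$. Going around $b$ and then around $a(K')$, we see that all triangles of $\omega_{a(K')}$ are within distance $s_0$ of $K'$. In particular, the map $K'\mapsto a(K')$ takes each value at most $3^{s_0+1}$ times. Since $\Om$ is connected, at least $N_0$ triangles $K'$ satisfy $\dist(K,K')\leq N_0$. They give at least $k$ different vertices $a(K')$, all in $\Ncal_K$.
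\end{proof}

From now on the points $x_a$ are independent and uniformly distributed in the discs $B_a$. We write $M_{x_a}$ and $S_j(x_a)$ for the quantities of Section~\ref{sec:apost} at the displaced vertex. They depend on $\bx$ only through $x_a$.

\begin{lmm}\label{lem:small}
There is a function $\beta$, depending only on $k$, $\alpha$ and $\varepsilon$, with $\beta(t)\to0$ as $t\to0^+$, such that
\[
\Prob\big(d_a^{-k-1}|M_{x_a}(r)|\leq t\big)\leq\beta(t),\qquad
\Prob\big(d_a^{j}\,|S_j(x_a)|\leq t\big)\leq\beta(t)
\]
for all $a\in\Acal$, all $r\in\Phom_{k-1}$ with $|r|=1$, and all $2\leq j\leq k$ for which $(j-1)n_a$ is even.
\end{lmm}

\begin{proof}
We normalize $a=0$ and $d_a=1$. Let $F(x)$ be either $M_x(r)$ or $S_j(x)$, for $|x|\leq\varepsilon$. We claim that the zero set of $F$ has measure zero.

In the first case, $F(x)=\int_{\omega_a}r(y-x)\,dy$ is a polynomial with the nonzero leading part $|\omega_a|\,r(-x)$. In the second case, $\zeta_l=1/(z_l-x)$, so $F$ is a rational function of the complex variable $x$. The terms of \eqref{eq:S} which contain $\zeta_1$ add up to
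\[
(\zeta_1-\zeta_0)^j-(\zeta_1-\zeta_2)^j=j\,(\zeta_2-\zeta_0)\,\zeta_1^{j-1}+O(|\zeta_1|^{j-2})\qquad\text{as }x\to z_1 .
\]
Since $z_0\neq z_2$, the factor $\zeta_2-\zeta_0$ has a nonzero limit. Thus $F$ has a pole at $z_1$ and does not vanish identically. This proves the claim.

For uniformity we may fix $j$ and $n_a$, which take finitely many values. The normalized data $(z_0,\dots,z_{n_a-1},r)$ then range over a compact set, because the triangles have angles at least $\alpha$ and their angles at $0$ add up to $2\pi$. Moreover, $F$ is jointly continuous in the data and in $x$. If the assertion were false, we could find $c>0$, numbers $t_\nu\to0$, and a convergent sequence of data with $\Prob(|F_\nu|\leq t_\nu)\geq c$. The $F_\nu$ converge uniformly to the function $F$ of the limit data. Hence $\Prob(|F|\leq t)\geq c$ for every $t>0$, which contradicts the claim.
\end{proof}

\begin{lmm}\label{lem:patch}
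Under the hypotheses of Lemma~\ref{lem:count}, there is $c_0>0$, depending only on $k$, $\alpha$ and $m$, such that the quantities $\theta_K$ of $\Tcal(\bx)$ satisfy
\[
\Prob\big(\theta_K<c_0\,t^{2k-1}\big)\leq2k\,\beta(t)\qquad\forall\,t\in(0,1].
\]
\end{lmm}

\begin{proof}
Choose distinct $a_1,\dots,a_k\in\Acal\cap\Ncal_K$. The linear functionals $F_\nu:=d_{a_\nu}^{-k-1}M_{x_{a_\nu}}$ on the $k$-dimensional space $\Phom_{k-1}$ are stochastically independent, and their norms are $\lesssim1$.

Given $F_1,\dots,F_{\nu-1}$, choose a unit vector $r$ in their common kernel. The distance from $F_\nu$ to their span is at least $|F_\nu(r)|$. By Lemma~\ref{lem:small}, it exceeds $t$ with conditional probability at least $1-\beta(t)$. Consequently, with probability at least $1-k\beta(t)$, the matrix of $(F_1,\dots,F_k)$ in an orthonormal basis has a determinant of modulus at least $t^k$. Its largest singular value is $\lesssim1$, so its least one is then $\gtrsim t^k$. As $d_{a_\nu}\simeq h_K$, it follows that $\mu_K\gtrsim t^k$.

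By Lemma~\ref{lem:small} again, $\kappa(x_{a_1})\gtrsim t^{k-1}$ with probability at least $1-(k-1)\beta(t)$. The two bounds together give the result.
\end{proof}

To treat all patches at once, we use the Lov\'asz local lemma \cite[Chapter 5]{AS16} in the following form. Consider finitely many events, each of probability at most $p$ and each determined by some members of a family of independent random variables. Suppose that each event shares a variable with at most $N_1$ of the others, and that $\ee\,p\,(N_1+1)\leq1$. Then, with positive probability, none of the events occurs.

\begin{thrm}\label{thm:perturb}
Let $k\geq2$ and $\varepsilon\in(0,1/2]$. Let $\Tcal$ satisfy Assumptions~\ref{ass:angle} and~\ref{ass:interior} and have at least $N_0$ triangles, with $N_0$ and $L$ as in \eqref{eq:L}. Then:
\begin{enumerate}
\item[(a)] $\theta(\Tcal(\bx))>0$ for almost every $\bx\in\prod_{a\in\Acal}B_a$;
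\item[(b)] there are $\theta_*>0$ and $C$, depending only on $k$, $\alpha$, $m$ and $\varepsilon$, and a set of $\bx$ of positive measure, such that $\theta(\Tcal(\bx))\geq\theta_*$ for these $\bx$. On the corresponding meshes, for every $f\in L^2(\Om)$,
\[
C^{-1}\eta-\osc\ \leq\ |u-u_h|_{1,\Om}\ \leq\ C\,(\eta+\osc).
\]
\end{enumerate}
\end{thrm}

\begin{proof}
Letting $t\to0$ in Lemma~\ref{lem:patch} gives $\Prob(\theta_K=0)=0$ for each $K$. This is (a).

The event $\{\theta_K<c_0t^{2k-1}\}$ is determined by those $x_a$ for which $a$ is a vertex of a triangle of $\omega_K$. If $\omega_K$ and $\omega_{K'}$ have an interior vertex in common, then $\dist(K,K')\leq2L+D$. Hence each event shares a variable with at most $N_1:=3^{2L+D+1}$ others. Choose $t\in(0,1]$, depending only on $k,\alpha,m,\varepsilon$, such that
\[
2k\,\ee\,\beta(t)\,(N_1+1)\leq1 .
\]
By Lemma~\ref{lem:patch} and the local lemma, $\theta(\Tcal(\bx))\geq\theta_*:=c_0t^{2k-1}$ with positive probability. The error bounds follow from Theorem~\ref{thm:upper} and Lemma~\ref{lem:lower}.
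\end{proof}

\begin{rmrk}
The mesh in (b) does not depend on $f$, and it can be found by the algorithm of Moser and Tardos \cite{MT10}. One draws the points $x_a$ at random and, as long as some $\theta_K<\theta_*$, draws the points of that patch again. The expected number of these local corrections is at most proportional to the number of triangles.
\end{rmrk}

\section{A counterexample on uniform meshes}\label{sec:counter}

We finally show that some condition beyond shape regularity is necessary for every $k\geq2$. We choose a triangle $\Om$, a family of lines, and a polynomial $p\in\Phom_{k+1}$ according to the parity of $k$. Here $z=x_1+\ii x_2$.
\begin{itemize}
\item If $k$ is even, $\Om$ is the equilateral triangle with vertices $0$, $1$, $\ee^{\ii\pi/3}$. The lines are $\operatorname{Im}(\ee^{-\ii l\pi/3}z)\in\frac{\sqrt3}2\Z$ for $l=0,1,2$, and $p:=|z|^{k-2}\operatorname{Im}z^3$.
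\item If $k$ is odd, $\Om:=\{0<x_2<x_1<1\}$. The lines are $x_1\in\Z$, $x_2\in\Z$ and $x_1\pm x_2\in2\Z$, and $p:=|z|^{k-3}\operatorname{Im}z^4=4|z|^{k-3}x_1x_2(x_1^2-x_2^2)$.
\end{itemize}
In both cases the lines cut the plane into the triangles obtained from $\Om$ by repeated reflection in the sides. We scale this tiling by $1/n$, with $n\geq1$ an integer. The sides of $\Om$ lie on lines of the scaled tiling, so the tiles inside $\Om$ form a triangulation $\Tcal_n$ with $n^2$ congruent elements. These are the uniform equilateral and Union Jack meshes. For $n\geq3$ they satisfy Assumptions~\ref{ass:angle} and~\ref{ass:interior} with $\alpha=\pi/4$ and $m=2$.

Let $W$ be the group generated by the reflections in the sides of $K_0:=\overline\Om/n$. It acts simply transitively on the scaled tiles and contains the reflection in every line of the scaled tiling \cite[Chapter 4]{H90}. For $T\in W$, let $T_0$ be its linear part and let $\det T:=\det T_0=\pm1$. The polynomial $p$ is odd under the reflection in each line through $0$ parallel to a side of $\Om$. Therefore
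\begin{equation}\label{eq:anti}
p\circ T_0=(\det T)\,p\qquad\forall\,T\in W .
\end{equation}

Let $b\in\Prm_3$ be the product of the barycentric coordinates of $\Om$, and let $b_3$ be its leading part. The three linear factors of $b_3$ vanish on the three lines just mentioned, so $b_3$ divides $p$. We set
\begin{equation}\label{eq:example}
u:=b\cdot\frac p{b_3}\in\Prm_{k+1},\qquad f:=-\Delta u\in\Prm_{k-1}.
\end{equation}
Then $u$ solves \eqref{eq:cont} and has leading part $p$.

\begin{thrm}\label{thm:counter}
Let $k\geq2$, and let $u$ and $f$ be given by \eqref{eq:example}. There is $c_k>0$ such that, for every $n\geq1$, the Galerkin solution $u_h$ on $\Tcal_n$ belongs to $C^1(\overline\Om)$ and
\[
\eta=0,\qquad\osc=0,\qquad|u-u_h|_{1,\Om}=c_k\,n^{-k}.
\]
In particular, \eqref{eq:question} fails for every constant $C$ and every patch size $L$.
\end{thrm}

\begin{proof}
We construct the error directly. Let $\xi_1$ be $u$ minus its orthogonal projection onto $b\,\Prm_{k-3}$ for the Dirichlet inner product on $\Om$. Then $\xi_1\in\Prm_{k+1}$ has leading part $p$, so $c_k:=|\xi_1|_{1,\Om}>0$. The polynomial $\xi_0(x):=n^{-k-1}\xi_1(nx)$ also has leading part $p$. It vanishes on $\partial K_0$ and satisfies
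\begin{equation}\label{eq:bubble}
\int_{K_0}\nabla\xi_0\cdot\nabla w=0\qquad\text{for all }w\in\Prm_k\text{ with }w=0\text{ on }\partial K_0 .
\end{equation}
We extend it to the plane by odd reflection:
\[
\xi:=(\det T)\,\xi_0\circ T^{-1}\quad\text{on }T(K_0),\qquad T\in W .
\]
The function $\xi$ vanishes on all edges and is odd across each of them. Thus its tangential derivatives vanish on the edges, and its normal derivatives from the two sides agree. Hence $\xi\in C^1(\R^2)$.

By \eqref{eq:anti}, the leading part of $\xi$ is $p$ on every tile. It follows that $u-\xi$ is piecewise of degree at most $k$. It is continuously differentiable and vanishes on $\partial\Om$, so $u-\xi\in V_h$.

We claim that $u-\xi=u_h$. Let $v\in V_h$, extended by zero, and put
\[
w:=\sum_{T\in W}(\det T)\,v\circ T .
\]
The sum is locally finite. The function $w$ is continuous, belongs to $\Prm_k$ on $K_0$, and is odd under the reflection in each side of $K_0$. Hence $w=0$ on $\partial K_0$. A change of variables and \eqref{eq:bubble} give
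\[
\int_\Om\nabla\xi\cdot\nabla v=\sum_{T\in W}\det T\int_{K_0}\nabla\xi_0\cdot\nabla(v\circ T)=\int_{K_0}\nabla\xi_0\cdot\nabla w=0 .
\]
Thus $u-\xi$ solves \eqref{eq:disc}, as claimed.

We conclude that $u_h\in C^1(\overline\Om)$, so $\eta=0$. Also $\osc=0$, because $f\in\Prm_{k-1}$. Finally, $|\xi|_{1,\Om}^2=n^2|\xi_0|_{1,K_0}^2=c_k^2\,n^{-2k}$.
\end{proof}

\begin{rmrk}
For $k=2$ the load is constant, so the example is the torsion problem for the equilateral triangle. Up to a factor, $u=\ell_1\ell_2\ell_3$ in the barycentric coordinates of $\Om$. For $n=2$ one finds $u_h=\frac12\ell_2\ell_3$ on the corner triangle $\{\ell_1\geq\frac12\}$, and $u_h=\frac12(\ell_1\ell_2+\ell_2\ell_3+\ell_3\ell_1)-\frac18$ on the middle triangle. The two expressions differ by $\frac12(\ell_1-\frac12)^2$, which confirms that the gradient does not jump.
\end{rmrk}

\begin{rmrk}
Nodal averaging and $L^2$ projection onto continuous fields of degree $k-1$ or $k$ both reproduce $\nabla u_h$ when it is continuous. The corresponding estimators therefore vanish in Theorem~\ref{thm:counter}, and the hypothesis on $\theta$ cannot be removed from Corollary~\ref{cor:recovery}. Moreover, for fixed $n$, the error and $\eta$ depend continuously on the vertices. Hence the constant $C$ of Theorem~\ref{thm:perturb} cannot be independent of $\varepsilon$.
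\end{rmrk}

\section{Conclusions}\label{sec:concl}

For the Poisson problem on shape-regular planar triangulations, the dominance of edge residuals proved in \cite{CV99} does not extend to any degree $k\geq2$. The obstruction occurs on uniform meshes, for odd as well as even degrees. It is nevertheless exceptional. An explicit local condition on the vertices restores dominance for every degree, and a small displacement of the vertices enforces this condition uniformly. On the resulting meshes, the jump estimator is equivalent to the error up to oscillation, and all continuous gradient recoveries are reliable.

The condition $\theta>0$ has been shown to be sufficient; we do not claim that it is necessary for an individual mesh. We have not tracked the dependence of the constants on $k$ and $\varepsilon$. The generic result in three dimensions is not covered, since Lemma~\ref{lem:link} uses that the boundary of a star is one-dimensional.

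\end{document}
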